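# The Multiparty Median: One Logarithm Is Enough

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many bits $n$ players must exchange to find the $K$-th largest of the numbers they hold, when all numbers lie in $\{1,\dots,U\}$. For the median of sets of up to $U$ numbers, the best known deterministic protocol uses $O(n\log^2U)$ bits, and a single logarithm was known to suffice only for two players. We show that the answer is $\Theta(n\log U)$ for every $n\ge2$. More generally, the deterministic cost of selection is $\Theta(n\log(2+K/n)+\log U)$ on a public blackboard and $\Theta(n\log(2+K/n)+n\log U)$ over private channels. The blackboard protocol asks only yes/no questions about demand at a price, so it also clears a uniform-price auction with an optimal number of such questions, up to a constant factor. For $n$ single-peaked voters and $m$ candidates, we show that finding a weak Condorcet winner takes $\Theta(n+\log m)$ comparisons.

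## 1. Introduction

Many collective decisions come down to an order statistic of privately held numbers. A uniform-price auction for $K$ units clears at the $K$-th highest bid, a committee with single-peaked preferences settles on its median member, and a distributed database reports a quantile of records kept at different sites. In each case the answer is a single number, while the data behind it can be very large.

The natural method is to announce a price, collect everyone's demand, and move the price up or down. Its cost is the number of prices tried *multiplied* by the cost of reporting demands. If $n$ players each hold up to $U$ numbers from $\{1,\dots,U\}$, it finds the median with $O(n\log^2U)$ bits. For two players, a textbook protocol of Karchmer needs only $O(\log U)$ bits. For more players, Chen and Dumitrescu (2020) obtain $O(n\log^2U)$ bits for the exact median, and $O(n\log U)$ for an approximate median under additional assumptions. This leaves open whether the second logarithm is necessary, even for three players.

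In this paper, we show that the cost of searching over prices and the cost of reporting quantities can be made to *add*. We establish that $O(n\log(2+K/n)+\log U)$ questions of the form "do you hold at least $q$ numbers that are at least $p$?" determine the $K$-th largest number (Proposition 1). When the players communicate only privately with a coordinator, $O(n\log(2+K/n)+n\log U)$ bits suffice (Proposition 2). Both bounds are optimal up to constant factors among deterministic protocols with arbitrary messages, for all $n\ge2$, $K\ge1$ and $U\ge2$. The first is also optimal among randomized protocols when $K\le U$ (Proposition 3).

We then apply these results to determine the deterministic communication complexity of the multiparty median (Proposition 4). We also show that every generalized median voting rule can be evaluated with a constant number of questions per voter plus a logarithmic number shared by the whole electorate (Proposition 5). This closes a gap left by Dey and Misra (2016) on finding a Condorcet winner (Proposition 6).

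Section 2 discusses earlier work. Section 3 sets up the model and works through a simple case. Section 4 presents the protocols and lower bounds, Section 5 gives the applications, and Section 6 concludes. Proofs are collected in the Appendix.

## 2. Literature Review

The two-player median problem goes back to Rodeh (1982) and Chin and Ting (1987). Karchmer's $O(\log U)$ protocol appears in Kushilevitz and Nisan (1997, Example 1.7). It compares the two players' medians bit by bit, so that each step halves either the sets or the range of possible answers. The closest work to ours is Chen and Dumitrescu (2020). Their multiparty protocol repeatedly prunes the sets with the smallest and largest medians, and pays $O(\log U)$ bits for each of $O(n\log U)$ pruning steps. To our knowledge, theirs is the best previous bound for $n\ge3$.

A second strand considers players who hold one number each. Gao et al. (1993) prove that the maximum and minimum can be found with $\Theta(n+\log U)$ questions about individual numbers, and apply this to broadcast communication. The case $K=1$ of Proposition 1 is their result. Dey and Misra (2016) find a weak Condorcet winner of a single-peaked profile with $O(n\log m)$ comparisons. They prove this optimal only for algorithms that do not interleave questions to different voters. A recent preprint on totally monotone matrices (arXiv:2612.46010) selects an approximate median of a collection of thresholds by a walk on a search tree. Our concern is exact selection, with arbitrarily many numbers per player.

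Our protocols use two established ideas. Querying a weighted median and discounting the candidates on one side comes from searching with lies or noise (Berlekamp, 1964; Rivest et al., 1980; Karp and Kleinberg, 2007). Reporting counts in blocks of about a $1/n$ share of the remaining slack comes from distributed monitoring (Cormode et al., 2011). Our term $n\log(2+K/n)$ also matches the cost of selection from $n$ sorted lists found by Frederickson and Johnson (1982). Their model compares two numbers at unit cost, whereas such a comparison can cost $\log U$ bits here.

## 3. Model

There are $n\ge2$ players and $U\ge2$ prices, $[U]=\{1,\dots,U\}$. We write $\log$ for the base-2 logarithm. All constants hidden in asymptotic notation are absolute.

### 3.1. Formal Description of the Selection Problem

Player $i$ privately holds a finite multiset of *bids* from $[U]$. A rank $K\ge1$ is public, and there are at least $K$ bids in total. Let $d_i(p)$ be the number of player $i$'s bids that are at least $p$, and let $D(p)=\sum_i d_i(p)$. The $K$-th largest bid is the *clearing price*
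$$p^*=\max\{p\in[U]:D(p)\ge K\}.$$
A *clearing allocation* is an integer vector $x$ with $\sum_i x_i=K$ and $d_i(p^*+1)\le x_i\le d_i(p^*)$, where $d_i(U+1)=0$. Throughout, we set
$$L=n\log(2+K/n).$$

### 3.2. Measuring Communication

We measure worst-case cost in three models.

1. In a **query protocol**, each step asks one player $i$ a question $(p,q)$: "is $d_i(p)\ge q$?" The cost is the number of questions.
2. In a **blackboard protocol**, players broadcast one bit at a time. The transcript determines the next speaker and the final output. The cost is the number of bits.
3. In a **coordinator protocol**, a coordinator with no input has a private channel to each player. At each step it sends a bit to, or requests a bit from, one player. A reply depends only on that player's input and her own channel's history. The coordinator gives the output, and the cost is the total number of bits.

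A query protocol is also a blackboard protocol of the same cost, since earlier answers determine the next question. Protocols are deterministic unless stated otherwise. A randomized protocol may use public coins and must err with probability at most $1/3$ on every input.

### 3.3. Open Prices

Demand is nonincreasing in price, so an answer at one price is informative at others. Let $\ell_i(p)$ be the largest $q$ for which player $i$ has answered yes to a question $(p',q)$ with $p'\ge p$, or $0$ if there is none. Let $u_i(p)$ be the smallest $q-1$ for which she has answered no to a question $(p',q)$ with $p'\le p$, or $\infty$ if there is none.

Then $\ell_i\le d_i\le u_i$, and both bounds are nonincreasing in $p$. Over time, $\ell_i$ can only rise and $u_i$ can only fall. We call $u_i(p)-\ell_i(p)$ the *gap* of player $i$ at $p$, and define
$$A(p)=K-\sum_i\ell_i(p),\qquad B(p)=\sum_i u_i(p)-K+1 .$$
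If $A(p)\le0$, we know that $D(p)\ge K$. If $B(p)\le0$, we know that $D(p)<K$. Otherwise, $p$ is *open*.

Since $A$ is nondecreasing and $B$ is nonincreasing in $p$, the open prices form an interval. A closed price never reopens. Once no price is open, $p^*$ is the largest $p$ with $A(p)\le0$.

Every price starts with weight $1$, and to *charge* a price is to halve its weight. A *weighted median* of an interval $[\alpha,\beta]$ is a price $b$ in it such that $[\alpha,b]$ and $[b,\beta]$ each carry at least half of its weight. One always exists.

### 3.4. An Illustrative Example

Suppose that each player holds exactly one bid, so that we may start from $u_i\equiv1$. Let $[a,c]$ be the open interval. Since both of its ends are open,
$$\sum_i\ell_i(a)<K\le\sum_i u_i(c).$$
Hence some player has $\ell_i(a)=0$ and $u_i(c)=1$, and her demand is unknown at *every* open price.

Ask her whether she bids at least $b$, a weighted median of $[a,c]$. A yes reveals her demand on $[a,b]$, and a no reveals it on $[b,c]$. Charge the prices at which it was revealed.

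Each question multiplies the total open weight by at most $3/4$. No price can be charged more than $n$ times. So if some price is still open after $T$ questions, then $2^{-n}\le U(3/4)^T$, which gives $T\le2.41(n+\log U)$.

With many bids per player, the uncertainty about demand can have very different scales at different open prices. An answer that is significant at one price may then be negligible at another. The next section shows how to choose the player and the quantity so that either answer is significant on a quarter of the open weight.

## 4. Communication Cost Analysis

### 4.1. Selection with yes/no questions

While some price is open, the protocol repeats the following step.

1. Let $[a,c]$ be the open interval and $\mu$ a weighted median of it. Set
$$R=\min\{A(\mu),B(\mu)\},\qquad h=\lceil R/(4n)\rceil .$$
If $A(\mu)\le B(\mu)$, this is a *lower step* and $[\alpha,\beta]=[a,\mu]$. Otherwise it is an *upper step* and $[\alpha,\beta]=[\mu,c]$. Let $b$ be a weighted median of $[\alpha,\beta]$.

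2. For each player, set
$$g_i=u_i(\beta)-\ell_i(\alpha),\qquad
e_i=\begin{cases}\ell_i(\alpha)-\ell_i(\beta)&\text{in a lower step,}\\ u_i(\alpha)-u_i(\beta)&\text{in an upper step.}\end{cases}$$
Choose a player $i$ with
$$2g_i\ge e_i+R/n. \tag{1}$$

3. Ask her the question $(b,q)$, where $q=\ell_i(\alpha)+h$ in a lower step and $q=u_i(\beta)-h+1$ in an upper step.

4. If she answers yes, charge every price in $[\alpha,b]$. If she answers no, charge every price in $[b,\beta]$.

Ties are broken by a fixed rule. Intuitively, $g_i$ measures the range of quantities that remains possible for player $i$ throughout $[\alpha,\beta]$, and $e_i$ measures how far one of her bounds drifts across that interval. Condition (1) selects a player whose common range is not small compared with either her drift or her share of $R$.

**Lemma 1.** *A player satisfying (1) exists. For this player, $0\le e_i\le2g_i$, $\;h-1<g_i/2$, and $\ell_i(\alpha)<q\le u_i(\beta)$.*

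The next lemma shows that every charge records progress at the charged price. One answer closes about a $1/n$ share of the remaining distance to a decision. The other shrinks one player's gap by a constant factor.

**Lemma 2.** *Whenever a price $p$ is charged, one of the following occurs, where the amounts are evaluated before the answer.*

- *(A) $A(p)$ falls by at least $\lceil A(p)/(4n)\rceil$.*
- *(B) $B(p)\le K$, and $B(p)$ falls by at least $\lceil B(p)/(4n)\rceil$.*
- *(G) The queried player's gap at $p$ was positive, and it becomes finite and at most $5/6$ of its previous value.*

Only a limited amount of such progress is possible before a price closes. Let $\Lambda=\ln(1+K/(4n))$.

**Lemma 3.** *A price that is open after $T$ questions has been charged at most $22n\Lambda+2n+6n\ln(1+T/n)$ times.*

Since every question also removes a constant fraction of the open weight, we obtain our main result.

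**Proposition 1.** *The protocol determines $p^*$ with at most*
$$16\ln U+264\,n(1+\Lambda)+1=O(L+\log U)$$
*questions. A further $O(L)$ questions determine a clearing allocation.*

### 4.2. Selection over private channels

The protocol above relies on everyone hearing every answer. Over private channels, describing each question to its recipient would be too expensive. Instead, we run ordinary bisection on prices and make each test cheap.

The coordinator stores the demands at a reference price $r$, counted in blocks of size $s$, where total demand is within $O(ns)$ of $K$. At a new price, all demands move in the same direction relative to $r$. If they move by many blocks in total, that direction already decides the test. If they move by few blocks, the changes can be sent with $O(n)$ bits. The block size is halved only when these counts are inconclusive, and it never has to grow again.

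**Proposition 2.** *There is a coordinator protocol that determines $p^*$ with $O(L+n\log U)$ bits. Only the coordinator needs to know $K$.*

### 4.3. Optimality of the two protocols

Neither protocol can be improved by more than a constant factor, whatever messages are allowed.

**Proposition 3.** *For all $n\ge2$, $K\ge1$ and $U\ge2$, determining $p^*$ requires*

- *(a) $\Omega(L+\log U)$ bits in a deterministic blackboard protocol;*
- *(b) $\Omega(L+n\log U)$ bits in a deterministic coordinator protocol;*
- *(c) $\Omega\big(n\log(2+\min\{K,U\}/n)+\log U\big)$ bits in a randomized blackboard protocol.*

**Remark 1.** Propositions 1 and 3 show that an auctioneer loses only a constant factor by restricting all communication to yes/no demand questions. If bids are marginal values, a clearing allocation maximizes total value. With one bid per player and $k<n$ units, the choice $K=k+1$ gives the Vickrey price.

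## 5. Applications

**The multiparty median.** The median of $N\ge1$ numbers is the $\lceil N/2\rceil$-th smallest.

**Proposition 4.** *Suppose that each of $n\ge2$ players holds at most $M\ge1$ numbers from $[U]$. The deterministic communication complexity of their median is*
$$\Theta\big(n\log(1+M)+\log U\big)$$
*on a blackboard, and $\Theta\big(n\log(1+M)+n\log U\big)$ with a coordinator.*

Chen and Dumitrescu (2020) consider $M$ polynomial in $U$. In that setting both bounds are $\Theta(n\log U)$. In particular, three players need only $O(\log U)$ bits.

**Generalized median rules.** Suppose that each player has one number $v_i\in[U]$. Let $\mathcal W_1\supseteq\dots\supseteq\mathcal W_U$ be families of sets of players, each closed under taking supersets, with $\emptyset\in\mathcal W_1$. Define
$$f(v)=\max\{p:\{i:v_i\ge p\}\in\mathcal W_p\}.$$
These are the generalized median rules of Moulin (1980), in the coalition form of Barberà et al. (1993). They include all order statistics and weighted medians.

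**Proposition 5.** *Every such rule can be evaluated with at most $2.41(n+\log U)+1$ questions of the form "is $v_i\ge p$?" with $p\ge2$.*

**Condorcet winners.** Let $n$ voters have strict single-peaked preferences over $m\ge2$ candidates on a known axis. A comparison asks one voter which of two candidates she prefers. A weak Condorcet winner is a candidate to whom no other candidate is preferred by a strict majority.

**Proposition 6.** *The worst-case number of comparisons needed to find a weak Condorcet winner is $\Theta(n+\log m)$.*

Thus the $\Omega(n\log m)$ bound of Dey and Misra (2016) does not extend to algorithms that interleave their questions.

## 6. Conclusion

Selection among many players does not require paying for a full set of demand reports at every price tried. The deterministic cost is the sum of a term for quantities and a term for prices. The price term is paid once on a blackboard and once per player over private channels. This removes the extra logarithm from the multiparty median and gives tight deterministic bounds in both models.

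We have not optimized the constants or the number of rounds. We also leave open the randomized complexity when $K$ is much larger than $U$. For $U=2$, selection amounts to comparing a sum with a threshold, and randomization is known to help with that problem (Viola, 2015).

## Appendix: Proofs

**Proof of Lemma 1.** By the definitions of $A$ and $B$,
$$\sum_i g_i=A(\alpha)+B(\beta)-1,$$
where the value $+\infty$ is allowed. Both $\alpha$ and $\beta$ are open, so $A(\alpha)\ge1$ and $B(\beta)\ge1$.

In a lower step, $\beta=\mu$ and $R=A(\mu)\le B(\mu)$. Hence
$$\sum_i g_i\ge B(\mu)\ge R,\qquad \sum_i e_i=A(\mu)-A(\alpha)<R.$$
In an upper step, $\alpha=\mu$ and $R=B(\mu)<A(\mu)\le K$. All $u_i$ are therefore finite on $[\alpha,\beta]$, and
$$\sum_i g_i\ge A(\mu)>R,\qquad \sum_i e_i=B(\mu)-B(\beta)<R.$$
In both cases $\sum_i(2g_i-e_i)\ge R$, so some player satisfies (1).

Monotonicity gives $e_i\ge0$. Then (1) implies $e_i\le2g_i$ and $g_i\ge R/(2n)>0$, so
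$$h-1<R/(4n)\le g_i/2 .$$
Since $h$ is an integer and $g_i$ is an integer or infinite, $1\le h\le g_i$. Both choices of $q$ therefore satisfy $\ell_i(\alpha)<q\le u_i(\beta)$. ∎

**Proof of Lemma 2.** Write $g=g_i$ for the queried player. For finite $g$ and $0\le\delta\le e_i$, Lemma 1 gives $\delta\le2g$ and hence
$$\delta+h-1<\delta+g/2\le\tfrac56(\delta+g). \tag{2}$$
There are four cases. All bounds below are those held before the answer.

*Lower step, answer yes, $p\in[\alpha,b]$.* We have $\ell_i(p)\le\ell_i(\alpha)$, and the answer raises $\ell_i(p)$ to $\ell_i(\alpha)+h$. So $A(p)$ falls by at least $h$. Since $A(p)\le A(\mu)=R$, (A) holds.

*Lower step, answer no, $p\in[b,\beta]$.* Let $\delta=\ell_i(\alpha)-\ell_i(p)$, which lies in $[0,e_i]$. The old gap is at least $u_i(\beta)-\ell_i(p)=\delta+g$. The new gap is at most $q-1-\ell_i(p)=\delta+h-1$. If $g$ is finite, (2) gives (G). If $g$ is infinite, the gap goes from infinite to finite, and (G) again holds.

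*Upper step, answer no, $p\in[b,\beta]$.* We have $u_i(p)\ge u_i(\beta)$, and the answer lowers $u_i(p)$ to $u_i(\beta)-h$. So $B(p)$ falls by at least $h$. Since $B(p)\le B(\mu)=R\le K$, (B) holds.

*Upper step, answer yes, $p\in[\alpha,b]$.* Let $\delta=u_i(p)-u_i(\beta)$, which lies in $[0,e_i]$. The old gap is at least $u_i(p)-\ell_i(\alpha)=\delta+g$. The new gap is at most $u_i(p)-q=\delta+h-1$. Now (2) gives (G). ∎

**Proof of Lemma 3.** Fix a price $p$ that is open after $T$ questions. We count its charges by the types in Lemma 2.

**Step 1: types (A) and (B).** For $X\ge1$,
$$\left\lceil\frac X{4n}\right\rceil\ge\max\left\{1,\frac X{4n}\right\}\ge\frac{X+4n}{8n}.$$
Each charge of type (A) therefore multiplies $A(p)+4n$ by at most $1-1/(8n)$. This quantity starts at $K+4n$, never increases, and stays above $4n$. So there are at most $8n\Lambda$ charges of type (A).

The same argument applies to $B(p)+4n$, which is at most $K+4n$ just before the first charge of type (B). So there are at most $8n\Lambda$ charges of type (B).

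**Step 2: the quantities asked.** Let $H=\lceil K/(4n)\rceil$, so that $h\le H$ in every step and $\ln H\le\Lambda$. We claim that the $j$-th question to player $i$ has $q\le jH$.

In a lower step, $\ell_i(\alpha)$ is zero or a quantity previously asked of her, and $q\le\ell_i(\alpha)+H$. In an upper step, $u_i(\beta)$ is finite and thus smaller than a quantity previously asked of her, and $q\le u_i(\beta)$. The claim follows by induction.

Consequently, if she receives $T_i$ of the first $T$ questions, each of her finite gaps up to that time is at most $T_iH$.

**Step 3: type (G).** Suppose that $G_i\ge2$ of the charges to $p$ are of type (G) and come from questions to player $i$. After the first, her gap at $p$ is at most $T_iH$. Gaps never increase, so just before the last it is at most $(5/6)^{G_i-2}T_iH$. It is also at least $1$ at that time. Since $1/\ln(6/5)<6$,
$$G_i\le2+6\ln(1+T_i)+6\Lambda .$$
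This inequality also holds when $G_i<2$. Summing over players and using concavity,
$$\sum_iG_i\le2n+6n\ln(1+T/n)+6n\Lambda .$$
Adding the $16n\Lambda$ charges from Step 1 proves the lemma. ∎

**Proof of Proposition 1.** The interval $[\alpha,\beta]$ carries at least half of the open weight, and the charged interval carries at least half of that. Each question therefore multiplies the total open weight by at most $7/8$.

Suppose that some price is open after $T$ questions and has been charged $C$ times. Then $2^{-C}\le U(7/8)^T$. Since $\ln(8/7)>1/8$ and $8\ln2<6$, we have $T\le8\ln U+6C$. By Lemma 3,
$$T\le8\ln U+132n\Lambda+12n+36n\ln(1+T/n).$$
The tangent to the logarithm at $72$ gives $\ln(1+x)\le x/72+10/3$ for $x\ge0$. The last term above is thus at most $T/2+120n$, and
$$T\le16\ln U+264\,n(1+\Lambda).$$
After one more question than this bound, no price is open and $p^*$ is known.

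For the allocation, find each $d_i(p^*+1)$ by doubling $q$ and then bisecting. No questions are needed if $p^*=U$. This takes $O(\log(2+d_i(p^*+1)))$ questions for player $i$. Since $D(p^*+1)<K$, concavity bounds the total by $O(L)$.

Let $y_i=\max\{\ell_i(p^*),d_i(p^*+1)\}$. These numbers are now known, and $y_i\le d_i(p^*)$. Moreover, $\sum_i y_i\ge K$ because $A(p^*)\le0$. We can therefore choose integers $x_i$ between $d_i(p^*+1)$ and $y_i$ that sum to $K$. ∎

**Proof of Proposition 2.** Bisection finds $p^*$ with at most $\lceil\log U\rceil$ tests of the form "is $D(p)\ge K$?" The coordinator sends each result to every player, so all of them know the next price to be tested.

Between tests, everyone knows a reference price $r$ and a block size $s\in\{1,2,4,\dots\}$. The coordinator also knows $y_i=\lfloor d_i(r)/s\rfloor$ for every $i$. With $Y=\sum_i y_i$, we maintain
$$|K-sY|\le2ns. \tag{3}$$
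Initially, $r=U+1$, all $y_i$ are zero, and $s$ is the smallest block size $s_0$ with $ns_0\ge K$. Then (3) holds and $\log s_0=O(\log(2+K/n))$. Announcing $\log s_0$ in unary to every player costs $O(L)$ bits.

To test $p$, let $z_i=\lfloor d_i(p)/s\rfloor$ and $Z=\sum_i z_i$.

**Step 1: reading the changes.** The differences $z_i-y_i$ are all nonnegative if $p\le r$, and all nonpositive if $p>r$. The coordinator reads their absolute values in unary, player by player, and stops if the running total reaches $3n$. This costs $O(n)$ bits.

If it stops and $p\le r$, then (3) gives
$$D(p)\ge sZ\ge sY+3ns>K.$$
If it stops and $p>r$, then (3) gives
$$D(p)<s(Z+n)\le sY-2ns\le K.$$
In either case the test is decided, and the state is left unchanged.

**Step 2: refining.** Otherwise, the coordinator knows every $z_i$, and
$$sZ\le D(p)\le sZ+n(s-1).$$
This decides the test unless
$$sZ<K\le sZ+n(s-1), \tag{4}$$
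which requires $s\ge2$. While (4) holds, the coordinator orders a *refinement*. The block size becomes $s'=s/2$, and each player sends the one bit needed to determine $z_i'=\lfloor d_i(p)/s'\rfloor$. The reference price becomes $p$, and the stored vector becomes $z'$. The coordinator then checks (4) with the new values.

To verify (3) after a refinement, let $Z'=\sum_i z_i'$. We have $sZ\le s'Z'\le sZ+ns'$, and (4) gives $0<K-sZ<2ns'$. Hence $|K-s'Z'|\le2ns'$.

**Step 3: the total cost.** Including control bits, each test costs $O(n)$ bits apart from refinements, and each refinement costs $O(n)$ bits. The block size never increases, so the entire protocol has at most $\log s_0$ refinements. The total is $O(n\log U+L)$. The players never use $K$. ∎

**Proof of Proposition 3.** A deterministic blackboard protocol of cost $T$ has at most $2^T$ transcripts. The inputs producing any one transcript form a product set, with one factor per player (Kushilevitz and Nisan, 1997). Steps 1 and 2 apply to both deterministic and randomized blackboard protocols.

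**Step 1: $T=\Omega(\log U)$.** Give player 1 exactly $K$ bids equal to a uniformly random $v\in[U]$, and give the others none. Then $p^*=v$. For some fixing of the coins, the protocol is correct on at least $2U/3$ of these inputs. Hence $2^T\ge2U/3$.

**Step 2: $T\ge n/3$.** Give player 1 exactly $K-1$ bids equal to $2$ and one bid equal to $1$, and give the others none. Then $p^*=1$. Giving any player $i$ one more bid equal to $2$ makes $p^*=2$.

With the same coins, these two runs coincide unless player $i$ speaks in the first. Their outputs must differ with probability at least $1/3$. So every player speaks in the first run with probability at least $1/3$.

**Step 3: part (a).** For a nonnegative integer vector $x$, give player $i$ exactly $x_i$ bids equal to $2$ and $K$ bids equal to $1$. Then $p^*=2$ if and only if $\sum_i x_i\ge K$.

Two distinct vectors with sum $K$ cannot share a transcript. If they did, their coordinatewise minimum would produce it too, although its sum is below $K$. Therefore
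$$2^T\ge\binom{K+n-1}{n-1}\ge\left(1+\frac K{n-1}\right)^{n-1}\ge\left(1+\frac Kn\right)^{n/2}.$$
Since $L\le n+n\log(1+K/n)$, Steps 1 and 2 complete the proof of (a).

**Step 4: part (b).** If the players broadcast their replies, everyone can simulate the coordinator. So (a) gives the bound $\Omega(L)$.

For $v\in[U]$, let $J(v)$ be the input in which every player has one bid equal to $v$, and player 1 also has $K-1$ bids equal to $U$. Its clearing price is $v$. Let $\tau_i(v)$ be the history of channel $i$ on this input, recording the direction and value of each bit.

Suppose that $\tau_i(v)=\tau_i(v')$ for some $v<v'$. Replace player $i$'s input in $J(v)$ by her input in $J(v')$. By induction over the steps of the run, she gives the same replies, and the entire run is unchanged. But the clearing price is now $v'$, a contradiction.

Thus $\tau_i(1),\dots,\tau_i(U)$ are distinct strings over four letters. Fewer than $4^j/3$ such strings have length below $j$, so their average length is $\Omega(\log U)$. Summing over $i$ shows that some $J(v)$ costs $\Omega(n\log U)$ bits.

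**Step 5: part (c).** Let $V=\min\{K,U\}$ and $S=\lfloor V/n\rfloor$. If $S=0$, Steps 1 and 2 suffice. Otherwise, draw $x$ uniformly from $\{0,\dots,S-1\}^n$ and give player $i$ exactly $x_i$ bids equal to $U$. Player 1 also receives $K-V$ bids equal to $U$ and one bid at each of $1,\dots,V$. Since $\sum_i x_i<V$, the clearing price is $1+\sum_i x_i$.

Fix the coins so that the success probability is at least $2/3$. If a transcript's product set has a factor of size at least $4$, its output is correct on at most a quarter of that set. Indeed, once the other coordinates are fixed, at most one value in that factor gives the announced sum.

The product sets whose factors all have size at most $3$ therefore have total probability at least $5/9$. Each has probability at most $(3/S)^n$, so $T\ge n\log(S/3)-1$. Since $2+V/n\le4S$, Steps 1 and 2 complete the proof of (c). ∎

**Proof of Proposition 4.** The players first report how many numbers they hold, using $O(n\log(1+M))$ bits. If the total is $N$, the median is the $K$-th largest number for $K=\lfloor N/2\rfloor+1\le nM$. Propositions 1 and 2 now give the upper bounds.

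For the lower bounds, give player $i$ exactly $x_i$ twos and $M-x_i$ ones. The median is $1$ if and only if $\sum_i x_i\le\lfloor nM/2\rfloor$. Two distinct vectors attaining equality cannot share a transcript, since their coordinatewise maximum has median $2$.

There are at least $(M+1)^{\lfloor n/2\rfloor}$ such vectors. To see this, pair up the players and assign $(t,M-t)$ to each pair, with $t\in\{0,\dots,M\}$ chosen freely. Assign $\lfloor M/2\rfloor$ to an unpaired player, if there is one. This gives $\Omega(n\log(1+M))$ in both models. The bound $\Omega(\log U)$ holds because all $U$ outputs occur.

Finally, let $\lceil n/2\rceil$ players each hold the single number $v$, and let the others each hold $U$. The median is $v$. Raising the number of any player in the first group to $v'>v$ changes the median to $v'$. Step 4 of the preceding proof applies to each of their channels and gives $\Omega(n\log U)$ with a coordinator. ∎

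**Proof of Proposition 5.** Let $Y(p)$ be the set of players whose answers imply $v_i\ge p$. Let $P(p)$ be the set of players whose answers do not imply $v_i<p$. Both sets shrink as $p$ increases.

Call $p$ open if $Y(p)\notin\mathcal W_p$ and $P(p)\in\mathcal W_p$. At any other price, we know whether $\{i:v_i\ge p\}\in\mathcal W_p$. The open prices form an interval $[a,c]$, which never contains $1$, and closed prices never reopen.

We have $P(c)\in\mathcal W_c\subseteq\mathcal W_a$ and $Y(a)\notin\mathcal W_a$. Since $\mathcal W_a$ is closed under supersets, some player $i$ lies in $P(c)\setminus Y(a)$. She then lies in $P(p)\setminus Y(p)$ for every open $p$.

Ask her whether $v_i\ge b$, where $b$ is a weighted median of $[a,c]$. Charge $[a,b]$ after a yes and $[b,c]$ after a no. Each charge to $p$ removes her from $P(p)\setminus Y(p)$, so no price is charged more than $n$ times.

Each question multiplies the open weight by at most $3/4$. If a price is open after $T$ questions, then $2^{-n}\le U(3/4)^T$. The result follows from $1/\log(4/3)<2.41$. ∎

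**Proof of Proposition 6.** Number the candidates $1,\dots,m$ along the axis. A voter prefers $p$ to $p-1$ exactly when her peak is at least $p$. By Proposition 5, $O(n+\log m)$ comparisons find the $\lceil n/2\rceil$-th largest peak. At most $n/2$ peaks lie strictly on either side of it, so it is a weak Condorcet winner (Black, 1948).

For the lower bound, consider unanimous profiles. Each candidate is the unique winner of one such profile, so at least $\log m$ comparisons are needed. If fewer than $n/2$ voters are queried on some profile, the unqueried majority could instead all rank first a candidate other than the output. That candidate would defeat the output. Hence at least $n/2$ comparisons are needed as well. ∎
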